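# Seating Agents with One-Way Friendships: How Many Friends Can Everyone Keep?

Claude

*Autonomous unpublished manuscript*

## Abstract

We study two problems on digraphs of large minimum out-degree, which can be read as seating agents who each like many others. The first, due to Alon, asks for the largest $d(s)$ such that every digraph with $2n$ vertices and minimum out-degree at least $s$ has an $n$-vertex subdigraph of minimum out-degree at least $d(s)$. The loss $s/2-d(s)$ was known to lie between $\Omega(\log s)$ and $O(\sqrt{s\log s})$. We settle its order by improving both bounds:
$$d(s)=s/2-\Theta(\sqrt s).$$
The second, due to Stiebitz and Alon, asks which minimum out-degree $F(s,s)$ guarantees a split into two non-empty parts of minimum out-degree at least $s$. For undirected graphs, $2s+1$ suffices. We prove $F(s,s)\ge 3s-2$, so the undirected theorem fails for digraphs even asymptotically. Both negative results come from one all-or-nothing gadget, and all results extend to any fixed number of groups.

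## 1 Introduction

Dividing people among tables, teams, or offices separates some of them from their friends. Friendship need not be mutual, so we describe it by a digraph in which an arc from $p$ to $q$ means that $p$ likes $q$. If the agents are divided at random into two groups, then each of them expects to keep half of their friends. Can something close to this be guaranteed to everybody? Alon [2006] discusses two versions of this question.

**Problem 1: One table of prescribed size.** There are $2n$ agents, each of whom likes at least $s$ others, and a table with exactly $n$ seats. Let $d(s)$ be the largest number such that, for every $n$, the table can always be filled with agents who each have at least $d(s)$ friends at it. Alon proved $d(s)\ge s/2-O(\sqrt{s\log s})$ and asked whether $s/2-d(s)$ is bounded. Steiner [2024] showed that it is not, with a lower bound of $\Omega(\log s)$. This left an exponential gap.

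**Problem 2: Two tables of arbitrary size.** Let $F(s,t)$ be the least number, possibly infinite, such that every digraph of minimum out-degree at least $F(s,t)$ splits into two non-empty parts of minimum out-degree at least $s$ and $t$, respectively. Stiebitz [1995] and Alon [1996] asked whether $F(s,t)$ is finite. Complete digraphs show $F(s,t)\ge s+t+1$, and for undirected graphs this value is exact [Stiebitz, 1996].

Our main construction has a loose analogue in the work of Ceylan, Chen, and Roy [2023] on seat arrangement. Their hardness proofs use *all-or-nothing gadgets*, which are sets of agents that take the non-isolated seats together or not at all. The prescribed number of such seats then limits which gadgets can be used.

As an example, take four agents in a circle, each liking the next one. A table at which everyone has a friend is empty or holds all four, so a table with two seats cannot be filled. This rigidity disappears once agents can afford to lose friends. If we replace each agent by $s$ copies, with $s$ even, then taking half of the copies of each agent gives everyone $s/2$ friends. We therefore need a gadget that cannot be halved even by agents who accept considerably fewer than half of their friends.

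**Our contributions.** Table 1 compares our results with the best earlier bounds that we know of.

| Quantity | Earlier bound | New bound |
|---|---|---|
| $s/2-d(s)$, from below | $\Omega(\log s)$ [Steiner, 2024] | $\Omega(\sqrt s)$ (Corollary 1) |
| $s/2-d(s)$, from above | $O(\sqrt{s\log s})$ [Alon, 2006] | $85\sqrt s$ (Corollary 1) |
| $F(s,s)$, from below | $(2+o(1))s$ | $3s-2$ (Corollary 2) |

*Table 1: Overview of the results for two groups.*

1. We construct a gadget that tolerates a loss of order $\sqrt s$. It is a tournament in which a table where everyone keeps nearly half of their friends is either empty or holds more than half of all agents.
2. We prove that a loss of $O(\sqrt s)$ can always be achieved, whatever the number of agents. Together with the gadget, this settles the order of the loss in Problem 1.
3. We turn the additive tolerance of the gadget into a multiplicative one. The resulting digraph cannot be split even if every agent asks for just over one third of their friends. This improves the lower bound in Problem 2 by a constant factor. We do not decide whether $F(s,s)$ is finite.

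**Paper outline.** Section 2 fixes notation and states two tools. Section 3 presents the gadget. Sections 4 and 5 treat Problems 1 and 2, respectively, and Section 6 lists open questions.

**Related work.** Thomassen [1983] proved $F(1,1)=3$. Christoph, Petrova, and Steiner [2025] showed that if $F(2,2)$ is finite, then $F(s,t)=\Theta(s+t)$. Like our Section 5, their proof changes out-degrees by inserting auxiliary vertices. For tournaments, minimum out-degree $(2+o(1))s$ suffices for a split [Yang et al., 2018; Alon et al., 2020]. Our result shows that this does not extend to all oriented graphs. The examples of Steiner [2024] for Problem 1 are tournaments, as are ours.

Seat arrangement was introduced by Bodlaender et al. [2020]. For mutual friendships, balanced partitions are studied from the viewpoint of fairness by Li et al. [2023] and Shah and Viswanathan [2026], and under degree constraints by Ma and Wu [2026].

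We borrow two techniques. Section 4 uses the partial coloring method of Beck [1981] and Spencer [1985], in the form due to Lovett and Meka [2015]. The recursion in Section 5 is the interpolation argument for majority and near-unanimity operations of Baker and Pixley [1975].

## 2 Preliminaries

Digraphs are finite and have no loops or parallel arcs. An *oriented graph* has no two opposite arcs, and a *tournament* has exactly one arc between any two vertices. We write $N^+(v)$ for the set of out-neighbors of $v$, and $\deg_X(v)=|N^+(v)\cap X|$ for a vertex set $X$.

For a real number $t$, a vertex set $X$ is *$t$-cohesive* if it is non-empty and $\deg_X(v)\ge t$ for every $v\in X$. Thus, Problem 1 asks for a cohesive set of prescribed size, and Problem 2 asks for a partition into two cohesive sets. Throughout, $k\ge2$ is an integer. Both problems correspond to $k=2$.

Our first tool bounds the point probabilities of a hypergeometric distribution.

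**Observation 1.** *Let $W$ be a set of even size, let $S$ be a uniformly random subset of $W$ of size $|W|/2$, and let $Y\subseteq W$ satisfy $|Y|\ge h$ and $|W\setminus Y|\ge h$ for some $h>0$. Then $|S\cap Y|$ takes each value with probability at most $2/\sqrt h$.*

*Proof.* Let $M=|W|$ and $a=|Y|$. We use the standard bounds $\binom aj\le 2^a/\sqrt a$ and $\binom{M}{M/2}\ge 2^M/\sqrt{2M}$. They give
$$\Pr[\,|S\cap Y|=j\,]=\frac{\binom aj\binom{M-a}{M/2-j}}{\binom M{M/2}}\le\sqrt{\frac{2M}{a(M-a)}}.$$
Both $a$ and $M-a$ are at least $h$, and one of them is at least $M/2$. Hence, $a(M-a)\ge hM/2$. ∎

Our second tool is the partial coloring lemma.

**Lemma 1** (Lovett and Meka [2015]). *Let $x\in[0,1]^f$, let $z_1,\dots,z_M\in\mathbb R^f$, and let $\lambda_1,\dots,\lambda_M\ge0$ satisfy $\sum_j \exp(-\lambda_j^2/16)\le f/16$. Then there is $x'\in[0,1]^f$ with at least $f/2$ coordinates in $\{0,1\}$ such that $|\langle x'-x,z_j\rangle|\le\lambda_j\|z_j\|_2$ for every $j$.*

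The original statement is for $[-1,1]^f$, with half of the coordinates within an arbitrarily small distance of $\pm1$. The form above follows by rescaling and compactness.

## 3 The All-or-Nothing Gadget

In a tournament, the average out-degree inside a set $X$ is exactly $(|X|-1)/2$. So a set that is only just large enough to be cohesive must induce an almost regular tournament. We construct an almost regular tournament in which no such set exists.

**Theorem 1.** *For every $k\ge2$ there is $c_k>0$ such that the following holds for all sufficiently large odd $m$. There is a tournament with $2m$ vertices and minimum out-degree $m-1$ in which every $(m/k-c_k\sqrt m)$-cohesive set has more than $2m/k$ vertices.*

*Proof.* Set
$$c_k=\frac{4^{-10k}}{420\sqrt k},\qquad b=\frac mk,\qquad r=c_k\sqrt m .$$
We take $m$ so large that $1\le r\le b/10$ and $b\ge40$. We construct a random tournament $T$ as follows.

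- For each $i\in\mathbb Z_m$, create a *pair* $P_i=\{u_i,w_i\}$ and the arc $(u_i,w_i)$.
- Let $W_i=P_{i+1}\cup\dots\cup P_{i+(m-1)/2}$. Independently for each $i$, choose a uniformly random set $S_i\subseteq W_i$ of size $|W_i|/2=(m-1)/2$.
- For each $x\in S_i$, add the arcs $(u_i,x)$ and $(x,w_i)$. For each $x\in W_i\setminus S_i$, add the arcs $(w_i,x)$ and $(x,u_i)$.

For distinct $i$ and $j$, exactly one of $P_j\subseteq W_i$ and $P_i\subseteq W_j$ holds. Hence, $T$ is a tournament. A vertex of $P_i$ has $(m-1)/2$ out-neighbors in $W_i$. It also has exactly one out-neighbor in each of the $(m-1)/2$ pairs $P_j$ with $P_i\subseteq W_j$. So $w_i$ has out-degree $m-1$ and $u_i$ has out-degree $m$.

Fix a non-empty set $X$ with $|X|\le 2b$. We show that $X$ is $(b-r)$-cohesive with probability at most $4^{-m}$. There are fewer than $4^m$ such sets, so this proves the theorem.

If $|X|<1.8b$, then the average out-degree in $X$ is below $0.9b\le b-r$, and $X$ is not $(b-r)$-cohesive. So assume that $1.8b\le|X|\le2b$.

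For $x\in P_i$, write $W(x)=W_i$. We call $x\in X$ *good* if

1. at least $b/5$ vertices of $X$ lie in $W(x)$, and
2. at least $b/5$ vertices $x'\in X$ satisfy $x\in W(x')$.

Being good depends only on $X$ and not on the random choices. Let $q=\lceil b/5\rceil$.

**Claim 1.1.** *There are good vertices $x_1,\dots,x_q$ from distinct pairs such that $x_j\in W(x_i)$ whenever $i<j$.*

*Proof of Claim 1.1.* Let $L$ be the set of vertices of $X$ that violate the first condition. Any two vertices of $L$ from different pairs contribute one to $\sum_{x\in L}|L\cap W(x)|$. Hence,
$$\frac{|L|(|L|-2)}2\le |L|\cdot\frac b5,$$
which gives $|L|\le 2b/5+2$. The same count applies to the second condition. So at least $1.8b-0.8b-4=b-4$ vertices are good, and they meet at least $b/2-2$ pairs.

Two intervals of $(m+1)/2$ consecutive indices cover $\mathbb Z_m$. One of them contains the indices of at least $b/4-1\ge q$ of these pairs. Take one good vertex from each of $q$ such pairs, in the order of the interval. ⋄

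Let $J$ be the interval $[b-r,\;b+19r]$.

**Claim 1.2.** *If $X$ is $(b-r)$-cohesive, then $\deg_X(x_i)\in J$ for at least $q/2$ indices $i$.*

*Proof of Claim 1.2.* We have
$$\sum_{x\in X}\bigl(\deg_X(x)-(b-r)\bigr)=|X|\Bigl(\frac{|X|-1}2-b+r\Bigr)\le 2br .$$
All terms on the left are non-negative. Therefore, at most $b/10\le q/2$ of them exceed $20r$. ⋄

It remains to bound the probability of the event in Claim 1.2. First reveal the random sets of all pairs that contain none of $x_1,\dots,x_q$. Then reveal the sets of the pairs of $x_1,\dots,x_q$, in this order.

The arcs at $x_i$ depend only on the set of its own pair and on the sets $S_j$ with $x_i\in W_j$. By Claim 1.1, none of these is revealed after the set of the pair of $x_i$. So, just before this set is revealed, we know $\deg_X(x_1),\dots,\deg_X(x_{i-1})$. We also know how many out-neighbors $x_i$ has in $X\setminus W(x_i)$. Its out-neighbors in $W(x_i)$ still form a uniformly random half of $W(x_i)$.

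Since $x_i$ is good, we have $|X\cap W(x_i)|\ge b/5$. Moreover, $W(x_i)$ contains neither $x_i$ nor any vertex counted in the second condition. Using $|X|\le 2b\le m$, we get
$$|W(x_i)\setminus X|\ge (m-1)-\bigl(|X|-1-b/5\bigr)\ge b/5 .$$
By Observation 1, $\deg_X(x_i)$ takes each value with conditional probability at most $5/\sqrt b$. The interval $J$ contains at most $21r$ integers. Hence, conditioned on everything revealed earlier, $\deg_X(x_i)\in J$ has probability at most
$$p=\frac{105\,r}{\sqrt b}=105\,c_k\sqrt k=\frac{4^{-10k}}4 .$$

We now apply Claim 1.2 and a union bound over the at most $2^q$ sets of indices. The probability that $X$ is $(b-r)$-cohesive is at most
$$2^q\,p^{q/2}=(4p)^{q/2}\le\bigl(4^{-10k}\bigr)^{m/(10k)}=4^{-m},$$
as desired. ∎

## 4 One Table of Prescribed Size

By Theorem 1, a loss of order $\sqrt s$ can be unavoidable. We now show that a larger loss never is. In fact, the agents outside the table can be given the same guarantee.

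**Theorem 2.** *Every digraph with $N$ vertices and minimum out-degree at least $s\ge1$ has a set $X$ of exactly $\lfloor N/k\rfloor$ vertices such that every vertex $v$ satisfies $\deg_X(v)\ge s/k-85\sqrt s$.*

*Proof.* The idea is to round a fractional solution by repeated partial coloring. One difficulty is that an out-neighborhood may stay fractional for many rounds and accumulate errors. We therefore raise all fractional coordinates slightly before each round. An out-neighborhood with many fractional coordinates then gains enough to pay for its rounding error.

We may assume $\sqrt s>85k$, since otherwise there is nothing to prove. For each vertex $v$, fix a set $O_v$ of exactly $s$ out-neighbors. We maintain a vector $x\in[0,1]^V$, where $V$ is the vertex set, and write $x(Y)=\sum_{u\in Y}x_u$. A coordinate is *fractional* if it lies strictly between $0$ and $1$. Initially,
$$x_u=\frac1k-\frac5{\sqrt s}\qquad\text{for all }u\in V,$$
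so all coordinates are fractional.

As long as the number $f$ of fractional coordinates exceeds $N/\sqrt s$, we perform a *round* with the parameters
$$\rho=\frac Nf,\qquad \delta=\sqrt{\frac\rho s},\qquad \lambda=4\sqrt{\ln(64\rho)} .$$
A round consists of two steps.

1. Replace each fractional coordinate $x_u$ by $\min\{1,x_u+\delta\}$. Let $A$ be the set of coordinates that are still fractional.
2. If $|A|>f/2$, apply Lemma 1 to the coordinates in $A$. Use the indicator vector of $O_v\cap A$ with threshold $\lambda$ for each $v\in V$, and the all-ones vector with threshold $0$.

Lemma 1 is applicable in the second step. Indeed, $N>s$ gives $f>\sqrt s>170$, so $|A|>32$. Therefore,
$$N e^{-\lambda^2/16}+1=\frac f{64}+1\le\frac{|A|}{32}+\frac{|A|}{32}=\frac{|A|}{16}.$$

**Claim 2.1.** *A round with parameter $\rho$ has the following properties.*

*(i) It leaves at most $f/2$ fractional coordinates.*

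*(ii) It increases $x(V)$ by at most $N/\sqrt{s\rho}$.*

*(iii) It decreases each $x(O_v)$ by at most $4\sqrt s\,\ln(64\rho)/\sqrt\rho$.*

*Proof of Claim 2.1.* Statement (i) holds after the first step if $|A|\le f/2$, and by Lemma 1 otherwise.

For (ii), the first step increases $x(V)$ by at most $\delta f=N/\sqrt{s\rho}$. The second step preserves $x(V)$, because the all-ones vector has threshold $0$.

For (iii), let $a=|O_v\cap A|$. The first step raises every coordinate in $A$ by exactly $\delta$ and lowers no coordinate. So it increases $x(O_v)$ by at least $\delta a$. The second step decreases $x(O_v)$ by at most $\lambda\sqrt a$. Whatever the value of $a$, the net loss is at most
$$\lambda\sqrt a-\delta a\le\frac{\lambda^2}{4\delta}=\frac{4\sqrt s\,\ln(64\rho)}{\sqrt\rho}. \qquad ⋄$$

Number the rounds $t=0,1,2,\dots$ By Claim 2.1(i), the process ends, and round $t$ has $\rho\ge2^t$. After the last round, we raise the remaining fractional coordinates, of which there are at most $N/\sqrt s$, to $1$. Let $X_0$ be the set with indicator vector $x$.

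By Claim 2.1(ii),
$$|X_0|\le\frac Nk-\frac{5N}{\sqrt s}+\frac N{\sqrt s}\sum_{t\ge0}2^{-t/2}+\frac N{\sqrt s}<\frac Nk,$$
because the sum equals $2+\sqrt2<4$.

The function $\ln(64\rho)/\sqrt\rho$ is decreasing for $\rho\ge1$. By Claim 2.1(iii), the total loss of each $x(O_v)$ is thus at most
$$4\ln2\cdot\sqrt s\,\sum_{t\ge0}(6+t)\,2^{-t/2}=4\ln2\cdot(16+9\sqrt2)\sqrt s<80\sqrt s .$$
Initially, $x(O_v)=s/k-5\sqrt s$. Hence, $|O_v\cap X_0|\ge s/k-85\sqrt s$ for every vertex $v$.

Finally, we obtain $X$ by adding arbitrary vertices to $X_0$ until it has size $\lfloor N/k\rfloor$. The bound holds for all vertices of the digraph, so it holds for the added ones as well. ∎

Combining the two theorems answers Problem 1.

**Corollary 1.** *There is $c>0$ such that for all sufficiently large $s$,*
$$\frac s2-85\sqrt s\;\le\; d(s)\;\le\;\frac s2-c\sqrt s .$$
*More generally, for every fixed $k\ge2$, the best minimum out-degree that can be guaranteed on $\lfloor N/k\rfloor$ out of $N$ vertices is $s/k-\Theta(\sqrt s)$. The upper bounds hold even for tournaments.*

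*Proof.* Theorem 2 gives the lower bounds. For the upper bounds, let $m$ be the odd number in $\{s+1,s+2\}$ and take the tournament of Theorem 1. It has $N=2m$ vertices and minimum out-degree at least $s$. Every set of $\lfloor N/k\rfloor$ vertices contains a vertex whose out-degree in the set is less than
$$\frac mk-c_k\sqrt m\le \frac sk+1-c_k\sqrt s .$$
For large $s$, this is at most $s/k-(c_k/2)\sqrt s$. ∎

## 5 Two Tables of Arbitrary Size

For $k=2$, any two of the cohesive sets in Theorem 1 intersect, so the gadget cannot be split. On its own, this only gives $F(s,s)\ge 2s+\Omega(\sqrt s)$. To gain a constant factor, we take a gadget whose additive tolerance exceeds the out-degree we aim for. We then let each vertex count its friends indirectly, through auxiliary vertices that take majority votes.

**Theorem 3.** *For all integers $k\ge2$ and $s\ge2$, there is an oriented graph in which every vertex has out-degree exactly $(k+1)(s-1)$ and which has no $k$ pairwise disjoint $s$-cohesive sets.*

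*Proof.* Let $\Delta=(k+1)(s-1)$. Take the tournament $T$ of Theorem 1, with $m$ so large that $r=c_k\sqrt m$ satisfies $r\ge\Delta$ and $m/k-r>1$. Let $V$ be its vertex set. For $v\in V$, let $U_v$ be the out-neighborhood of $v$ in $T$, and define the family of *rejected sets*
$$\mathcal R_v=\{R\subseteq U_v:\ |R|<m/k-r\}.$$
This family contains the empty set and all singletons of $U_v$, so it has more than $k$ members.

Any $k$ rejected sets together contain fewer than $m-kr$ vertices, while $|U_v|\ge m-1$. Since $kr-1\ge\Delta$, we obtain the following.

$$\text{At least }\Delta\text{ vertices of }U_v\text{ lie outside any given }k\text{ or fewer members of }\mathcal R_v.\tag{1}$$

We construct a digraph $D$. It contains the vertices of $V$ but none of the arcs of $T$. For each $v\in V$ and each non-empty subfamily $\mathcal A\subseteq\mathcal R_v$, it also contains a *class* $Z(v,\mathcal A)$ of $s-1$ new vertices. All vertices of a class have the same out-neighbors. The arcs are as follows.

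- If $|\mathcal A|\le k$, choose $\Delta$ vertices of $U_v$ that lie in no member of $\mathcal A$, which is possible by (1). They are the out-neighbors of $Z(v,\mathcal A)$.
- If $|\mathcal A|>k$, choose distinct members $R_0,\dots,R_k$ of $\mathcal A$. The out-neighbors of $Z(v,\mathcal A)$ are all vertices of the $k+1$ classes $Z(v,\mathcal A\setminus\{R_i\})$ with $0\le i\le k$.
- Each $v\in V$ receives the same out-neighbors as the class $Z(v,\mathcal R_v)$.

Every vertex has out-degree exactly $\Delta$. An arc between two classes leads to a smaller subfamily, so $D-V$ is acyclic. A vertex $v\in V$ has out-neighbors only in its own classes. These classes have no arc to $v$, because $v\notin U_v$. Hence, $D$ is an oriented graph.

The next claim shows that the classes of $v$ detect every rejected set.

**Claim 3.1.** *Let $X$ be an $s$-cohesive set of $D$ and let $v\in V$. Suppose that $R=X\cap U_v$ belongs to $\mathcal R_v$. Then, for every $\mathcal A\subseteq\mathcal R_v$ with $R\in\mathcal A$, the vertices of $Z(v,\mathcal A)$ have at most $s-1$ out-neighbors in $X$. In particular, none of them lies in $X$.*

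*Proof of Claim 3.1.* We use induction on $|\mathcal A|$. If $|\mathcal A|\le k$, then all out-neighbors of the class lie in $U_v\setminus R$, which is disjoint from $X$.

Now let $|\mathcal A|>k$. The set $R$ equals at most one of the distinct sets $R_0,\dots,R_k$. So $R\in\mathcal A\setminus\{R_i\}$ for at least $k$ of the $k+1$ indices $i$. By induction, $X$ avoids the $k$ corresponding classes. The remaining class has only $s-1$ vertices. ⋄

**Claim 3.2.** *Every $s$-cohesive set $X$ of $D$ contains more than $2m/k$ vertices of $V$.*

*Proof of Claim 3.2.* Every vertex of $X$ has an out-neighbor in $X$, so $X$ contains a directed cycle. As $D-V$ is acyclic, $X\cap V$ is non-empty.

Let $v\in X\cap V$, and suppose that $X\cap U_v\in\mathcal R_v$. The vertex $v$ has the same out-neighbors as $Z(v,\mathcal R_v)$. By Claim 3.1, it has at most $s-1$ out-neighbors in $X$, a contradiction. Hence, $|X\cap U_v|\ge m/k-r$ for every $v\in X\cap V$. This means that $X\cap V$ is $(m/k-r)$-cohesive in $T$, and Theorem 1 gives the claim. ⋄

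By Claim 3.2, $k$ pairwise disjoint $s$-cohesive sets would together contain more than $2m=|V|$ vertices of $V$, which is impossible. ∎

For $k=2$, the digraph $D$ is all-or-nothing in the literal sense. If every agent sits at one of two tables and has at least $s$ friends there, then one table holds everybody.

**Corollary 2.** *For every $s\ge2$, we have $F(s,s)\ge3s-2$, even when restricted to oriented graphs.*

In particular, fix any $\alpha>1/3$. Then no lower bound on the minimum out-degree guarantees a split in which every vertex keeps an $\alpha$-fraction of its out-neighbors.

The theorem also applies to the seat arrangement model of Ceylan et al. [2023]. There, an agent with binary preferences has one unit of utility for each friend on an adjacent seat, and $\Delta^+$ is the maximum number of friends of an agent. We find that envy linear in $\Delta^+$ can be unavoidable.

**Corollary 3.** *For every positive multiple $\Delta^+$ of three, there are binary preferences with maximum out-degree $\Delta^+$ and the following property. For every seat graph consisting of two disjoint non-empty cliques and every arrangement, some agent gains at least $\Delta^+/3-1$ by exchanging seats with another agent.*

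*Proof.* Apply Theorem 3 with $k=2$ and $s=\Delta^+/3+1$. Some agent has at most $s-1$ friends in their own clique, and hence at least $2s-2$ in the other. After an exchange with any agent of the other clique, at least $2s-3$ friends are adjacent. The gain is at least $s-2=\Delta^+/3-1$. ∎

## 6 Conclusion

We determined the order of the loss in Alon's problem on subdigraphs of prescribed size, and raised the lower bound for splitting digraphs from $(2+o(1))s$ to $3s-2$. For the first problem, the constant in front of $\sqrt s$ remains to be found.

For the second problem, finiteness of $F(s,s)$ is still open. The recursion in Theorem 3 would give out-degree $4(s-1)$ from a gadget without two disjoint cohesive sets in which any *three* rejected sets leave many out-neighbors uncovered. Our gadget for $k=2$ rejects sets of almost half the size of an out-neighborhood, so it does not have this property. Does such a gadget exist, or is $F(s,s)=(3+o(1))s$?

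## References

- N. Alon. Disjoint directed cycles. *Journal of Combinatorial Theory, Series B*, 68(2):167–178, 1996.
- N. Alon. Splitting digraphs. *Combinatorics, Probability and Computing*, 15(6):933–937, 2006.
- N. Alon, J. Bang-Jensen, and S. Bessy. Out-colourings of digraphs. *Journal of Graph Theory*, 93(1):88–112, 2020.
- K. A. Baker and A. F. Pixley. Polynomial interpolation and the Chinese remainder theorem for algebraic systems. *Mathematische Zeitschrift*, 143:165–174, 1975.
- J. Beck. Roth's estimate of the discrepancy of integer sequences is nearly sharp. *Combinatorica*, 1(4):319–325, 1981.
- H. L. Bodlaender, T. Hanaka, L. Jaffke, H. Ono, Y. Otachi, and T. C. van der Zanden. Hedonic seat arrangement problems. In *Proceedings of AAMAS*, pages 1777–1779, 2020.
- E. Ceylan, J. Chen, and S. Roy. Optimal seat arrangement: What are the hard and easy cases? In *Proceedings of IJCAI*, 2023.
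- M. Christoph, K. Petrova, and R. Steiner. A note on digraph splitting. *Combinatorics, Probability and Computing*, 2025.
- L. Li, E. Micha, A. Nikolov, and N. Shah. Partitioning friends fairly. In *Proceedings of AAAI*, 2023.
- S. Lovett and R. Meka. Constructive discrepancy minimization by walking on the edges. *SIAM Journal on Computing*, 44(5):1573–1582, 2015.
- J. Ma and H. Wu. Bisections of graphs under degree constraints. *Advances in Combinatorics*, 2026:5, 2026.
- N. Shah and V. Viswanathan. Improved fair graph partitions. arXiv:2605.03238, 2026.
- J. Spencer. Six standard deviations suffice. *Transactions of the American Mathematical Society*, 289(2):679–706, 1985.
- R. Steiner. Subdigraphs of prescribed size and outdegree. *Journal of Graph Theory*, 2024.
- M. Stiebitz. Decomposition of graphs and digraphs. *KAM Series*, 309, Charles University, Prague, 1995.
- M. Stiebitz. Decomposing graphs under degree constraints. *Journal of Graph Theory*, 23(3):321–324, 1996.
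- C. Thomassen. Disjoint cycles in digraphs. *Combinatorica*, 3:393–396, 1983.
- D. Yang, Y. Bai, G. Wang, and J. Wu. On splitting digraphs. *European Journal of Combinatorics*, 71:174–179, 2018.
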